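\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Pure Node Privacy in the Continual Release Model\\ via Stable Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
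Node differential privacy hides all connections of one individual. Many graph algorithms achieve it only under a promise that the maximum degree is small. In the continual release model, the known way to remove this promise, due to Jain, Smith, and Wagaman, gives $(\eps,\delta)$-privacy with $\delta>0$. For \emph{pure} privacy, the known general method is neither online nor efficient.

We remove the promise under pure privacy. We give an online sparsifier for edge-insertion streams on $n$ nodes that passes every stream of maximum degree $D$ unchanged and always outputs a stream of maximum degree at most $2D$. Any algorithm that is purely node-private on such outputs becomes purely node-private on \emph{all} inputs when run behind the sparsifier. The privacy parameter grows by a factor of $O(\log^2 n)$, for any stream length. The sparsifier uses $O(n)$ words and constant time per update. It yields purely node-private continual counts of edges and small subgraphs whose additive error is optimal up to logarithmic factors. For static graphs, we give a linear-time transformation that loses only a factor of $3+O(\eps)$.

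The construction builds on the stable, level-based sparsification that Epasto, Liu, Mukherjee, and Zhou developed for edge privacy. The new ingredient is a level rule under which the effect of one node spreads by averaging, so that its total influence can be bounded through entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

Records of who contacts whom grow every day, and statistics about them are published again and again. The \emph{continual release} model~\cite{DNPR10,CSS11} requires the whole sequence of published answers to be differentially private (DP)~\cite{DMNS06}. For graphs, the unit of protection can be one edge or one node with all of its edges. When nodes are people, the second notion is the one that protects a person.

Node privacy is hard because a single node can have very many edges. It can change the number of edges by $n-1$, even if every other node has small degree. A common design therefore starts from an algorithm that is private on graphs of maximum degree $D$, with noise calibrated to $D$. The first node-private continual release algorithms were of this kind~\cite{SLMVC18,FHO21}. They promise nothing once the degree bound fails.

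Two general methods remove the promise. Borgs, Chayes, Smith, and Zadik~\cite{BCSZ18} extend any pure DP algorithm from a subset of inputs to all inputs. Their construction minimizes over the whole subset, and it is neither efficient nor online. Jain, Smith, and Wagaman~\cite{JSW24} give an efficient online transformation. It relies on a private test that can fail, so it gives $(\eps,\delta)$-DP with $\delta>0$. To our knowledge, the following question has remained open.

\begin{quote}
\emph{Can a degree promise be removed efficiently and online under pure node privacy?}
\end{quote}

We answer it positively for insertion-only streams.
\begin{itemize}
\item We give a black-box online transformation from degree-restricted to unconditional pure node privacy, with polylogarithmic loss.
\item We obtain purely node-private continual counts whose error is polylogarithmic in the stream length. No degree bound needs to be known in advance.
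\item We give a linear-time transformation for static graphs with constant loss.
\end{itemize}

\subsection{Stable Sparsification}

Our starting point is the work of Epasto, Liu, Mukherjee, and Zhou~\cite{ELMZ24} on edge-private continual release in small space. They thin the stream with a random rule that is \emph{stable}, meaning that its runs on neighboring streams can be coupled to stay close. In their sparse level data structure, each node has a level, an edge is sampled at a rate set by levels, and each node runs its own noisy threshold test. Privacy is analyzed node by node, following the multidimensional sparse vector technique of~\cite{DLL23}, which avoids composing over all $n$ nodes.

We use this design for a different purpose, namely to enforce a degree bound. Each node again has a level and a random threshold, and an edge counts for less when its endpoints have high levels. The analysis has to change. An edge affects the tests of two nodes, whereas a node can affect the tests of all others, directly or through a chain of later edges.

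\subsection{Our Contributions}

An algorithm is \emph{$D$-restricted} private if its guarantee is required only for inputs of maximum degree at most $D$. Streams have length $T$. Table~\ref{tab:results} compares the general transformations.

\begin{table}[H]
\centering\small
\caption{Transformations that make a restricted node-private base algorithm private on all inputs and mimic it on inputs of maximum degree $D$. The loss is the factor by which the privacy parameter grows. Here $r=\Theta(\eps^{-1}\log(T/\delta))$, for constant failure probability.}
\label{tab:results}
\medskip
\begin{tabular}{llllll}
\toprule
Model & Reference & Privacy & Loss & Base degree bound & Added time\\
\midrule
Continual & \cite{JSW24} & $\delta>0$ & $O(r)$ & $D+r$ & linear\\
Continual & \textbf{Theorem~\ref{thm:online}} & pure & $O(\eta^{-2}\log^2 n)$ & $(1+\eta)D$ & $O(1)$ per update\\
\midrule
Static & \cite{BCSZ18} & pure & $2$ & $D$ & not efficient\\
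Static & \textbf{Theorem~\ref{thm:static}} & pure & $3+O(\eps)$ & $2D$ & linear\\
\bottomrule
\end{tabular}
\end{table}

\myparagraph{Continual Release (Section~\ref{sec:online})}
Our main result works for any base algorithm and any output type.

\begin{theorem}[See Theorem~\ref{thm:online}]
For $D\ge2$ and $\eps\le1$, every $2D$-restricted $(\eps/K)$-node-DP continual release algorithm, where $K=O(\log^2 n)$, can be turned into an $\eps$-node-DP one. The two algorithms have the same output distribution for as long as the maximum degree is at most $D$.
\end{theorem}

By group privacy, the base may also be a pure \emph{edge}-DP algorithm with parameter $\eps/(2DK)$. For such bases the transformation of~\cite{JSW24} loses only a factor of $O(D+r)$, so it remains preferable when $D$ is large and $\delta>0$ is acceptable.

\myparagraph{Graph Statistics (Section~\ref{sec:stats})}
Let $\Delta_t$ be the larger of $1$ and the maximum degree at time $t$.

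\begin{theorem}[See Theorem~\ref{thm:stats}]
Under $\eps$-node-DP, the numbers of edges and of connected components can be released continually with additive error $\Delta_t\cdot\mathrm{polylog}(nT)/\eps$. For a fixed connected graph on $h$ nodes, its number of copies can be released with additive error $\Delta_t^{h-1}\cdot\mathrm{polylog}(nT)/\eps$.
\end{theorem}

For comparison, consider edge counting on streams of maximum degree $D$. Periodically rerunning the static algorithm of~\cite{KNRS13} gives pure node privacy with error $\tilde O(\sqrt{TD/\eps})$. Our bound removes the polynomial dependence on $T$.

\myparagraph{Static Graphs (Section~\ref{sec:static})}
When the whole graph is available, the logarithms disappear.

\begin{theorem}[See Theorem~\ref{thm:static}]
With linear additional time, every $2D$-restricted $\eps$-node-DP algorithm can be turned into an $(\eps+2(e^\eps-1))$-node-DP algorithm that has the same output distribution on graphs of maximum degree at most $D$.
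\end{theorem}

The same construction gives Lipschitz extensions of stretch less than $3$ for statistics with values in any normed space, at the price of doubling the degree bound (Corollary~\ref{cor:lip}).

\section{Technical Overview}

\subsection{Challenges in Continual Release}

\myparagraph{Rare Events Matter}
Suppose we drop the edges of every node whose degree exceeds a cutoff. One new node adjacent to everyone may push $n$ nodes past the cutoff. The solution of~\cite{JSW24} is to test privately whether the stream is near such a state and, if so, to stop. Pure privacy must also hold when the test misses. We therefore need a sparsifier that is stable on every stream.

\myparagraph{Greedy Decisions Cascade}
Another option is to keep an edge when both endpoints have spare capacity. The resulting degrees are stable~\cite{DLL16}, but the kept edges are not. Take a path whose nodes each have one unit of capacity left and whose edges arrive in order. The greedy rule keeps every other edge. A new node that uses the last unit of the first node reverses every decision.

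\myparagraph{Threshold Tests Cannot Be Published}
The analysis in~\cite{ELMZ24} shows that the outcomes of all threshold tests are private. In our setting one node shifts about $D$ counters. Adding noise to make all outcomes purely private would take noise of order $D/\eps$, which exceeds the degree bound we are trying to enforce.

\subsection{Detailed Description of Our Techniques}

\myparagraph{Independent Retirement}
Levels in our sparsifier are deterministic functions of the stream. A node \emph{retires} when its level passes its random threshold, and its edges are dropped from then on. Retirement times are thus independent across nodes. We never publish them. Changing one of them alters only the edges of one node, and the base algorithm already hides such a change. As a result, the privacy loss is governed by the \emph{sum of total variation distances} between the retirement times in two neighboring streams (Lemma~\ref{lem:product}).

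For static graphs this is nearly enough. Only the final greedy degrees matter, and they move by $O(D)$ in $\ell_1$. Deleting each node with a probability that rises from $0$ to $1$ as its greedy degree goes from $D$ to about $2D$ makes the sum of distances constant.

\myparagraph{A Symmetric Level Rule}
Online, it also matters when a node retires, so we must bound all the movement of a discrepancy over time. An arriving edge $\{u,v\}$ raises both levels $\ell_u,\ell_v$ by
\[
\frac1D\min\{1,e^{4-\ell_u-\ell_v}\}.
\]
The exponential decay keeps every level at $O(\log n)$, so a new node adds only $O(\log n)$ to the other levels in total. Since the increment depends only on the \emph{sum} of the two levels, a discrepancy passes from $u$ to $v$ at the same rate as from $v$ to $u$. It is therefore dominated by a mass that evolves by pairwise averaging.

\myparagraph{An Entropy Bound}
A discrepancy matters only at nodes of low level, which may still retire. Each node stays low for a constant amount of total increment. To keep mattering, the mass must keep flowing to other low nodes. Net flow under averaging requires unequal masses, and averaging unequal masses raises entropy. The entropy can rise by only $O(\log n)$. Each unit of discrepancy therefore has total effect $O(\log n)$, which gives $O(\log^2 n)$ overall.

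\section{Related Works}

\myparagraph{Node Privacy for Static Graphs}
The first general techniques appear in~\cite{BBDS13,KNRS13,CZ13}. They include Lipschitz extensions of particular statistics, and projections to bounded degree whose stability is controlled through smooth sensitivity. The projection of~\cite{BBDS13} also doubles the degree bound, and~\cite{KNRS13} also use a random cutoff. Raskhodnikova and Smith~\cite{RS16} extend the degree list and show that vector-valued statistics need not have extensions of stretch $1$. Day, Li, and Lyu~\cite{DLL16} analyze the greedy rule for degree histograms. Lemma~\ref{lem:greedy} is essentially their stability argument. What we add in the static setting is the independent deletion step, which turns stable degrees into a black-box reduction.

\myparagraph{Continual Release Model}
The closest work is~\cite{JSW24}, discussed above. Restricted node-private algorithms appear in~\cite{SLMVC18,FHO21}. Raskhodnikova and Steiner~\cite{RS24} remove degree promises for event-level \emph{edge} privacy in fully dynamic streams. Recent work on streams with deletions improves the additive error through matrix factorization~\cite{AJS26} or trades it for multiplicative error~\cite{ACS26}.

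\myparagraph{Related Techniques}
Exponential penalties on load are standard in online algorithms~\cite{BN09}. Bounding the movement of a random walk by its entropy growth is standard in probability; see, e.g.,~\cite{BDKY15}. Lemma~\ref{lem:product} combines the calculation behind privacy amplification by sampling~\cite{KLNRS11} with McShane's extension formula~\cite{McS34}. Graph algorithms with stable output distributions are studied in~\cite{VY21}.

\section{Preliminaries}

\subsection{Setting \& Notation}

The node set $V$ is public and has size $n\ge2$. We write $\log$ for the base-$2$ logarithm and $(x)_+=\max\{x,0\}$. Total variation distance is denoted by $\TV$ and Hamming distance by $\Ham$. As usual for mechanisms with continuous noise, we assume exact real arithmetic.

A graph is \emph{$D$-bounded} if its maximum degree is at most $D$. For a node $v$, the graph $G-v$ is $G$ with all edges at $v$ removed. We define $G-U$ for a set $U$ in the same way.

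\subsection{Continual Release}

A \emph{stream} is a sequence $S=(e_1,\dots,e_T)$ with $T\ge2$. Each entry is an edge or the empty update $\bot$, and no edge appears twice. The first $t$ entries form the graph $G_t$. The stream is $D$-bounded if $G_T$ is. The stream $S-v$ has $\bot$ in place of every edge at $v$. A continual release algorithm produces its $t$-th output from the first $t$ entries.

\begin{definition}[Node Differential Privacy]
Two streams are \emph{neighbors} if one is obtained from the other as $S\mapsto S-v$ for some node $v$. An algorithm $\cA$ is \emph{$\eps$-node-DP} if
\[
\Pr[\cA(S)\in O]\le e^\eps\Pr[\cA(S')\in O]
\]
for all neighbors $S,S'$ and all events $O$ on its entire output. It is \emph{$D$-restricted $\eps$-node-DP} if this holds whenever both streams are $D$-bounded. The same definitions apply to static graphs.
\end{definition}

\subsection{Differential Privacy Tools}

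We use basic composition and two standard mechanisms, in Section~\ref{sec:stats} only.

\begin{theorem}[Binary Tree Mechanism~\cite{DNPR10,CSS11}]\label{thm:tree}
There is an online mechanism for the prefix sums of a sequence in $\mathbb R^T$ that is $\eps$-DP for sequences at $\ell_1$ distance at most $\Gamma$. With probability at least $1-\beta$, all its errors are $O(\eps^{-1}\Gamma\log T\log(T/\beta))$.
\end{theorem}

\begin{theorem}[Sparse Vector Technique; {\cite[Theorem 3.23 and proof of Theorem 3.24]{DR14}}]\label{thm:svt}
There is an $\eps$-DP test that reads up to $T$ queries of sensitivity $\sigma$ and fires at most once. Let $\alpha=8\sigma\ln(2T/\beta)/\eps$ and set its threshold to $2\alpha$. With probability at least $1-\beta$, it does not fire on a query below $\alpha$, and every query it passes without firing is at most $3\alpha$.
\end{theorem}

\section{Node Privacy under Continual Release}\label{sec:online}

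\begin{theorem}[Online Stable Sparsifier]\label{thm:online}
There is an absolute constant $C$ for which the following holds. Let $D\ge2$ be an integer and $\eta,\eps\in(0,1]$. Put $D'=\lfloor(1+\eta)D\rfloor$ and $K=C\eta^{-2}\log^2n$. Algorithm~\ref{alg:online} maps a stream $S$ online to a random stream $\widehat S$ by replacing some edges with $\bot$. It has the following properties.
\begin{enumerate}
\item The stream $\widehat S$ is always $D'$-bounded.
\item If $G_t$ is $D$-bounded, then $\widehat S$ and $S$ agree up to time $t$.
\item If $G_t-U$ is $D$-bounded for a set $U$ of $k$ nodes, then the edges dropped up to time $t$ are covered by a set of nodes of expected size $O(\eta^{-1}k\log n)$.
\item If $\cA$ is $D'$-restricted $(\eps/K)$-node-DP, then $S\mapsto\cA(\widehat S)$ is $\eps$-node-DP.
\end{enumerate}
The algorithm uses $O(n)$ words and, after initialization, $O(1)$ operations per update.
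\end{theorem}

\myparagraph{Algorithm Intuition}
While levels are small, the level of a node is its degree divided by $D$. Thresholds lie between $1$ and $1+\eta$, so nodes of degree at most $D$ never retire. An edge between two unretired nodes counts in full, which enforces the degree bound. The edges of a node with very large degree count for less and less, which limits its influence on the rest of the graph.

\myparagraph{Analysis}
Appendix~\ref{apx:online} contains the pseudocode and proof. The main step is the stability bound in Appendix~\ref{apx:stability}. Privacy follows in Appendix~\ref{apx:privacy}, and the other guarantees are proved in Appendix~\ref{apx:utility}.

\section{Graph Statistics}\label{sec:stats}

Let $\Gamma$ be a nondecreasing function. A real-valued graph statistic $f$ has \emph{variation $\Gamma$} if, for every $d$, every $d$-bounded stream, and every node $v$,
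\[
\sum_{t=1}^T\Big|\big(f(G_t)-f(G_t-v)\big)-\big(f(G_{t-1})-f(G_{t-1}-v)\big)\Big|\le\Gamma(d).
\]
The number of copies of a connected graph on $h\ge2$ nodes has variation $hd^{h-1}$. Indeed, the number of copies containing $v$ only grows and is at most $hd^{h-1}$. The number of connected components has variation $2d$. To see this, remove the edges at $v$ one at a time. Each removal changes the count exactly while that edge is a bridge, which is a single interval of time.

\begin{theorem}[Purely Node-Private Statistics]\label{thm:stats}
Let $f$ have variation $\Gamma$, and let $\eps\in(0,1]$ and $\beta\in(0,1)$. There are $\eps$-node-DP continual release algorithms with the following guarantees, each holding with probability at least $1-\beta$.
\begin{enumerate}
\item Given $D\ge2$, the error is $O\big(\eps^{-1}\Gamma(2D)\log^2n\log T\log(T/\beta)\big)$ at every time $t$ for which $G_t$ is $D$-bounded.
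\item Given no degree bound, the error is $O\big(\eps^{-1}\Gamma(4\Delta_t)\log^3n\log T\log(nT/\beta)\big)$ at every time $t$.
\end{enumerate}
\end{theorem}

For subgraph counts these bounds are optimal up to logarithmic factors, by a standard argument. Suppose $D\ge h$ and that $n$ and $T$ are large enough for $\lfloor1/\eps\rfloor$ disjoint cliques on $D+1$ nodes. Isolating one node of each clique changes the count by at least $\lfloor1/\eps\rfloor\binom{D}{h-1}$, and it changes output probabilities by a factor of at most $e$. Any algorithm that succeeds with probability $0.9$ therefore has error $\Omega(D^{h-1}/\eps)$ for fixed $h$.

\myparagraph{Algorithm Intuition}
We run the binary tree mechanism behind the sparsifier. Without a degree bound, we run one copy for each power of two and report the smallest copy in which few nodes are expected to have retired.

\myparagraph{Analysis}
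The proof is in Appendix~\ref{apx:stats}.

\section{Node Privacy for Static Graphs}\label{sec:static}

\begin{theorem}[Static Stable Sparsifier]\label{thm:static}
Let $D'\ge D\ge0$ be integers and let $\lambda=(D'+1)/(D'-D+1)$. In linear time, Algorithm~\ref{alg:static} maps a graph $G$ to a random $D'$-bounded subgraph $\widehat G$, with $\widehat G=G$ whenever $G$ is $D$-bounded. If $\cA$ is $D'$-restricted $\eps$-node-DP, then $G\mapsto\cA(\widehat G)$ is $(\eps+\lambda(e^\eps-1))$-node-DP.
\end{theorem}

For $D'=2D$ we have $\lambda<2$.

\begin{corollary}[Lipschitz Extensions]\label{cor:lip}
Let $f$ take values in a normed space and satisfy $\|f(G)-f(G-v)\|\le\Gamma$ for all $D'$-bounded $G$ and all $v$. Then $\hat f(G)=\E f(\widehat G)$ equals $f(G)$ on $D$-bounded graphs, and $\|\hat f(G)-\hat f(G-v)\|\le(1+\lambda)\Gamma$ for all $G$ and $v$.
\end{corollary}

\myparagraph{Algorithm Intuition}
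We run the greedy rule only to obtain a count for each node. We then discard its choice of edges and delete nodes independently according to the counts.

\myparagraph{Analysis}
The pseudocode and both proofs are in Appendix~\ref{apx:static}.

\section{Conclusion \& Future Work}

Degree promises can be removed under pure node privacy by a simple sparsifier, with constant loss for static graphs and polylogarithmic loss under continual release. We do not know whether the online loss must grow with $n$, and we have not optimized the constant $C$. Our online analysis also relies on insertions and on edges having two endpoints. Streams with deletions and hypergraph streams are natural next cases.

\appendix

\section{Deferred Preliminaries}

The next lemma converts total variation distances into a multiplicative bound. It is the reason our guarantees need no $\delta$.

\begin{lemma}\label{lem:product}
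Let $\Omega=\prod_{v\in W}\Omega_v$ be finite, let $\cG\subseteq\Omega$, and let $c\ge0$. Suppose $f:\cG\to[0,1]$ satisfies $f(x)\le e^{c\,\Ham(x,x')}f(x')$ for all $x,x'\in\cG$. If $\mu=\prod_v\mu_v$ and $\mu'=\prod_v\mu'_v$ are product distributions supported on $\cG$, then
\[
\E_\mu f\le\exp\Big((e^c-1)\sum_{v\in W}\TV(\mu_v,\mu'_v)\Big)\,\E_{\mu'}f .
\]
\end{lemma}

\begin{proof}
Extend $f$ to $\Omega$ by $\bar f(x)=\min_{x'\in\cG}e^{c\,\Ham(x,x')}f(x')$. By hypothesis, $\bar f=f$ on $\cG$. By the triangle inequality, changing one coordinate changes $\bar f$ by a factor of at most $e^c$.

Replace the marginals of $\mu$ by those of $\mu'$ one at a time. When we reach coordinate $v$, let $\phi(a)$ be the expectation of $\bar f$ with $x_v=a$ and the other coordinates drawn from their current marginals. Then $\max\phi\le e^c\min\phi$, so
\[
\E_{\mu_v}\phi-\E_{\mu'_v}\phi\le\TV(\mu_v,\mu'_v)\,(\max\phi-\min\phi)\le(e^c-1)\,\TV(\mu_v,\mu'_v)\,\E_{\mu'_v}\phi .
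\]
Multiply these bounds over $v$ and use $1+x\le e^x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:online}}\label{apx:online}

\subsection{Detailed Algorithm Description}

Define
\[
F(x)=\min\{1,e^{4-x}\},\qquad \rho(x)=\frac4{\eta^2}\big(\min\{x-1,\ 1+\eta-x\}\big)_+ .
\]
The function $F$ is nonincreasing and Lipschitz, and $|F'|\le F$ except at $x=4$. The function $\rho$ is a probability density on $[1,1+\eta]$. It is bounded by $2/\eta$ and is $(4/\eta^2)$-Lipschitz. Let $g$ be its distribution function.

\begin{algorithm}[H]
\caption{Online Stable Sparsifier}\label{alg:online}
\begin{algorithmic}[1]
\For{each $v\in V$}
  \State Set $\ell_v\gets0$ and draw $\theta_v$ independently from the density $\rho$.
\EndFor
\For{each update $e_t$}
  \If{$e_t=\bot$}
    \State Output $\bot$.
  \Else
    \State Write $e_t=\{u,v\}$ and set $y_t\gets F(\ell_u+\ell_v)/D$.
    \State Set $\ell_u\gets\ell_u+y_t$ and $\ell_v\gets\ell_v+y_t$.
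    \State Output $e_t$ if $\ell_u\le\theta_u$ and $\ell_v\le\theta_v$. Otherwise output $\bot$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\ell_v(t)$ be the level of $v$ after step $t$. Levels are updated for dropped edges too, so they do not depend on the thresholds. They never decrease, and every increment is at most $1/D\le1/2$.

The \emph{retirement time} $\tau_v$ is the first $t$ with $\ell_v(t)>\theta_v$, or $\infty$ if there is none. For a fixed stream these times are independent, and
\begin{equation}\label{eq:cdf}
\Pr[\tau_v\le t]=g(\ell_v(t)).
\end{equation}
For a vector $x$ with entries in $\{1,\dots,T,\infty\}$, let $S[x]$ be the stream that keeps $e_t=\{u,v\}$ exactly when $t<\min\{x_u,x_v\}$. Then $\widehat S=S[\tau]$.

\begin{lemma}\label{lem:level}
Every level is at most $N:=\lceil4+\ln n\rceil$.
\end{lemma}

\begin{proof}
Suppose $v$ has level $\ell$ and receives the increment $y$. Then $y\le e^{4-\ell}/D$ and $y\le1/2$. Hence $e^{\ell+y}-e^\ell\le2ye^\ell\le e^4$. A node has at most $n-1$ edges, so $e^{\ell_v(T)}\le1+(n-1)e^4\le ne^4$.
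\end{proof}

\subsection{Stability Guarantee}\label{apx:stability}

Fix a stream $S$ and a node $v^*$. Let $S'=S-v^*$ and $W=V\setminus\{v^*\}$. Primes refer to the run on $S'$.

\begin{lemma}[Stability]\label{lem:stable}
For every $t$, we have $\sum_{v\in W}|\ell_v(t)-\ell'_v(t)|\le N$. Moreover,
\[
\sum_{v\in W}\TV(\tau_v,\tau'_v)=O(\eta^{-2}\log^2n).
\]
\end{lemma}

We prove the lemma by removing the influence of $v^*$ in $N$ equal parts. Call step $t$ \emph{external} if $e_t$ is an edge containing $v^*$, and \emph{internal} if it is any other edge. Let $y_t$ be the increments in the run on $S$. For $i=0,\dots,N$, define \emph{run $i$} on the nodes of $W$ as follows. An external step with $e_t=\{v^*,u\}$ adds $(i/N)y_t$ to the level of $u$. An internal step follows Algorithm~\ref{alg:online}, using the levels of run $i$. Retirement times are defined from these levels as before.

By induction on $t$, run $0$ has the levels of $S'$ and run $N$ has the levels of $S$. It therefore suffices to bound the two sums in Lemma~\ref{lem:stable} by $1$ and by $O(\eta^{-2}\log n)$ for two consecutive runs.

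Fix two consecutive runs. Denote their levels by $\ell$ and $\tl$, their increments at step $t$ by $a_t$ and $\tilde a_t$, and their retirement times by $\tau$ and $\tilde\tau$. Put
\[
\delta_v=\tl_v-\ell_v,\qquad z_t=a_t+\tilde a_t .
\]
All increments lie in $[0,1/2]$. At an external step, $\tilde a_t-a_t=y_t/N$. By Lemma~\ref{lem:level} applied to $v^*$,
\begin{equation}\label{eq:inject}
\sum_{t\text{ external}}(\tilde a_t-a_t)\le1 .
\end{equation}

\myparagraph{Domination by Averaging}
Consider an internal step with $e_t=\{u,v\}$. In formulas about step $t$, node quantities without a time argument are taken just before the step. The two runs evaluate $F$ at points that differ by $\delta_u+\delta_v$. Since $F$ is nonincreasing and $|F'|\le F$, there is a number $\kappa_t$ with
\begin{equation}\label{eq:kappa}
\tilde a_t-a_t=-\kappa_t(\delta_u+\delta_v),\qquad0\le\kappa_t\le\max\{a_t,\tilde a_t\}\le\min\{z_t,1/2\}.
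\end{equation}
We take $\kappa_t=0$ if $\delta_u+\delta_v=0$. The new discrepancies are $(1-\kappa_t)\delta_u-\kappa_t\delta_v$ and $(1-\kappa_t)\delta_v-\kappa_t\delta_u$.

Give each $v\in W$ a \emph{mass} $p_v$, initially $1/n$. An external step with $e_t=\{v^*,u\}$ adds $\tilde a_t-a_t$ to $p_u$. An internal step performs the averaging
\[
(p_u,p_v)\ \gets\ \big((1-\kappa_t)p_u+\kappa_tp_v,\ (1-\kappa_t)p_v+\kappa_tp_u\big).
\]

\begin{claim}\label{clm:dom}
At all times, $|\delta_v|\le p_v-1/n$ for every $v\in W$. Also $\sum_v|\delta_v|\le1$ and $\sum_vp_v\le2$.
\end{claim}

\begin{proof}
The first inequality holds initially. An external step adds the same nonnegative amount to $\delta_u$ and $p_u$. After an internal step, the new $|\delta_u|$ is at most $(1-\kappa_t)(p_u-1/n)+\kappa_t(p_v-1/n)$, which is the new $p_u$ minus $1/n$. The same holds for $v$. Averaging preserves total mass, so $\sum_v(p_v-1/n)\le1$ by~\eqref{eq:inject}. The last two bounds follow.
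\end{proof}

This gives the first part of Lemma~\ref{lem:stable}. For the second part, we need to know how much the mass can move.

\begin{claim}[Entropy Bound]\label{clm:entropy}
Let $L=1+\ln n$. Then
\[
\sum_{t\text{ internal}}\kappa_t\frac{(p_u-p_v)^2}{p_u+p_v}\le4L,
\]
where $e_t=\{u,v\}$ in each term.
\end{claim}

\begin{proof}
Let $\varphi(x)=x\ln x$ and $\mathcal H=\sum_{v\in W}\varphi(p_v)$. Initially $\mathcal H\le0$. All masses lie in $[1/n,2]$ and sum to at most $2$, so $\mathcal H\ge-2\ln n$ at all times. Since $\varphi'\le2$ on this range, external steps raise $\mathcal H$ by at most $2$ in total. Internal steps therefore lower it by at most $2L$ in total.

Between $p_u$ and $p_v$ we have $\varphi''\ge1/(p_u+p_v)$. Strong convexity gives
\[
\varphi\big((1-\kappa_t)p_u+\kappa_tp_v\big)\le(1-\kappa_t)\varphi(p_u)+\kappa_t\varphi(p_v)-\frac{\kappa_t(1-\kappa_t)}2\cdot\frac{(p_u-p_v)^2}{p_u+p_v}.
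\]
Add the same inequality with $u$ and $v$ exchanged, and use $\kappa_t\le1/2$. This shows that step $t$ lowers $\mathcal H$ by at least half of its term in the claimed sum.
\end{proof}

\myparagraph{Movement at Low Levels}
Call $v\in W$ \emph{active} at step $t$ if $v\in e_t$ and $\ell_v(t-1)<3$. Call an internal step \emph{low} if it has an active endpoint. Define
\[
X=\sum_t\ \sum_{v\text{ active at }t}z_tp_v,\qquad
Y=\sum_{t\text{ low}}\kappa_t|p_u-p_v|,\qquad
Z=\sum_{t\text{ low}}\kappa_t(p_u+p_v).
\]
The sum $X$ includes external steps.

\begin{claim}\label{clm:XYZ}
Each of $X$, $Y$, and $Z$ is $O(L)$.
\end{claim}

\begin{proof}
Let $R_v(t)$ be the sum of $z_s$ over the steps $s>t$ at which $v$ is active. Just before the last step at which $v$ is active, $\ell_v<3$, and $\tl_v<4$ by Claim~\ref{clm:dom}. That step adds at most $1/2$ in each run. Hence $0\le R_v(t)\le3.5+4.5=8$.

Consider the potential $\Phi(t)=\sum_vp_v(t)R_v(t)$. We have $\Phi(0)\le8$ and $\Phi(T)=0$, and
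\[
\Phi(t)-\Phi(t-1)=-\sum_{v\text{ active at }t}z_tp_v+\sum_v\big(p_v(t)-p_v(t-1)\big)R_v(t).
\]
By~\eqref{eq:inject}, the last sum contributes at most $8$ over all external steps. At an internal step it equals
\[
\kappa_t(p_u-p_v)\big(R_v(t)-R_u(t)\big)\le8\kappa_t|p_u-p_v|.
\]
If the step is not low, this contribution is zero, since levels never decrease and neither endpoint is active again. Summing over $t$ gives
\begin{equation}\label{eq:X}
X\le16+8Y.
\end{equation}

At a low step, let $v$ be an active endpoint. Then $p_u+p_v\le2p_v+|p_u-p_v|$, and $\kappa_t\le z_t$ by~\eqref{eq:kappa}. Thus
\begin{equation}\label{eq:Z}
Z\le2X+Y\le32+17Y.
\end{equation}
Finally, the Cauchy--Schwarz inequality and Claim~\ref{clm:entropy} give $Y^2\le4LZ\le4L(32+17Y)$. If $Y\ge2$, the right side is at most $132LY$. So $Y\le132L$ in every case, and~\eqref{eq:X} and~\eqref{eq:Z} bound $X$ and $Z$.
\end{proof}

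\begin{proof}[Proof of Lemma~\ref{lem:stable}]
It remains to bound the total variation distances for our two consecutive runs. Let $b_v(t)=|\Pr[\tau_v=t]-\Pr[\tilde\tau_v=t]|$. The probabilities of the value $\infty$ differ by at most $\sum_{t\le T}b_v(t)$, so $\TV(\tau_v,\tilde\tau_v)\le\sum_{t\le T}b_v(t)$.

If $v\notin e_t$, then $v$ cannot retire at step $t$ in either run. The same is true if $\ell_v\ge3$, since then $\tl_v\ge2\ge1+\eta$. So $b_v(t)=0$ unless $v$ is active at step $t$. When it is active, \eqref{eq:cdf} and the two bounds on $\rho$ give
\[
b_v(t)=\left|\int_0^{a_t}\rho(\ell_v+s)\,ds-\int_0^{\tilde a_t}\rho(\tl_v+s)\,ds\right|
\le\frac2\eta|a_t-\tilde a_t|+\frac4{\eta^2}z_t|\delta_v| .
\]
We sum this over all active pairs $(v,t)$. The second terms sum to at most $4X/\eta^2$, because $|\delta_v|\le p_v$. The differences $|a_t-\tilde a_t|$ sum to at most $1$ over external steps. A low step has at most two active endpoints, and there $|a_t-\tilde a_t|\le\kappa_t(p_u+p_v)$ by~\eqref{eq:kappa}. Therefore
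\[
\sum_{v\in W}\TV(\tau_v,\tilde\tau_v)\le\frac2\eta(1+2Z)+\frac4{\eta^2}X=O(\eta^{-2}\log n)
\]
by Claim~\ref{clm:XYZ}. The triangle inequality over the $N=O(\log n)$ pairs of consecutive runs completes the proof.
\end{proof}

\subsection{Privacy Guarantee}\label{apx:privacy}

\begin{lemma}\label{lem:degree}
For every stream and every choice of thresholds in $[1,1+\eta]$, the output $\widehat S$ is $D'$-bounded.
\end{lemma}

\begin{proof}
When an edge is kept, both endpoints have level at most $1+\eta\le2$. Its increment was therefore exactly $1/D$. If $v$ has $j\ge1$ kept edges, then just after the last of them we have $j/D\le\ell_v\le1+\eta$.
\end{proof}

\begin{lemma}\label{lem:privacy}
For a large enough constant $C$, item 4 of Theorem~\ref{thm:online} holds.
\end{lemma}

\begin{proof}
Let $\eps_0=\eps/K$. Fix $S$, $S'=S-v^*$, and an event $O$. Let $\tau$ and $\tau'$ be the retirement times on $S$ and $S'$. Since $S'$ has no edges at $v^*$, the stream $S'[x]$ is defined for vectors $x$ indexed by $W$. Put
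\[
\cG=\{x: S'[x]\text{ is $D'$-bounded}\},\qquad f(x)=\Pr[\cA(S'[x])\in O].
\]

On input $S'$, the probability of $O$ is $\E f(\tau'_W)$. On input $S$, we have $S[\tau]-v^*=S'[\tau_W]$. By Lemma~\ref{lem:degree}, both $S[\tau]$ and $S'[\tau_W]$ are $D'$-bounded. So the probability of $O$ on input $S$ is within a factor of $e^{\eps_0}$ of $\E f(\tau_W)$. The same lemma shows that both $\tau_W$ and $\tau'_W$ are supported on $\cG$.

Suppose $x,x'\in\cG$ differ exactly on the set $U$. Removing the edges at the nodes of $U$, one node at a time, takes $S'[x]$ and $S'[x']$ to the same stream. All intermediate streams are $D'$-bounded. Hence $f(x)\le e^{2\eps_0|U|}f(x')$.

Let $\Sigma=\sum_{v\in W}\TV(\tau_v,\tau'_v)$. Apply Lemma~\ref{lem:product} in both directions with $c=2\eps_0$. The probabilities of $O$ on $S$ and $S'$ are within a factor of
\[
\exp\big(\eps_0+(e^{2\eps_0}-1)\Sigma\big)\le\exp\big(\eps_0(1+4\Sigma)\big),
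\]
where we used $\eps_0\le1/2$, which holds for $C\ge2$. By Lemma~\ref{lem:stable}, $1+4\Sigma\le K$ when $C$ is large enough.
\end{proof}

\subsection{Approximation and Space Guarantees}\label{apx:utility}

Item 1 of Theorem~\ref{thm:online} is Lemma~\ref{lem:degree}, and item 4 is Lemma~\ref{lem:privacy}.

For item 2, suppose $G_t$ is $D$-bounded. Then every level is at most $1$ up to time $t$, so no node has retired.

For item 3, note that every dropped edge has a retired endpoint. For $v\notin U$, the edges from $v$ to nodes outside $U$ contribute at most $1$ to $\ell_v(t)$. The increments of all edges that touch $U$ sum to at most $kN$, by Lemma~\ref{lem:level}. Hence $\sum_{v\notin U}(\ell_v(t)-1)_+\le kN$. Since $g(x)\le(2/\eta)(x-1)_+$, equation~\eqref{eq:cdf} bounds the expected number of retired nodes by $k+2kN/\eta$.

The algorithm stores one level and one threshold per node, and each update reads two nodes. This completes the proof of Theorem~\ref{thm:online}. \qed

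\section{Proof of Theorem~\ref{thm:stats}}\label{apx:stats}

\subsection{Detailed Algorithm Description}

Take $\eta=1$. For a given $D$, the \emph{base algorithm} feeds the differences $f(G_t)-f(G_{t-1})$ of its input stream to the mechanism of Theorem~\ref{thm:tree} with sensitivity $\Gamma(2D)$. It adds the public value $f(G_0)$ to each answer. By the definition of variation, this algorithm is $2D$-restricted node-DP. Running it with parameter $\eps/K$ behind Algorithm~\ref{alg:online} proves item 1, by items 2 and 4 of Theorem~\ref{thm:online}.

For item 2, let $M=\lceil\log n\rceil$. For $j=1,\dots,M$, run an independent copy of the algorithm from item 1 with $D_j=2^j$, privacy parameter $\eps/(2M)$, and failure probability $\beta/(3M)$. Let
\[
\Psi_j(t)=\sum_{v\in V}g\big(\ell^{(j)}_v(t)\big)
\]
be the expected number of retired nodes in copy $j$ at time $t$. This is a deterministic function of the stream.

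For each $j$, run the test of Theorem~\ref{thm:svt} on $\Psi_j(1),\Psi_j(2),\dots$ with sensitivity $\sigma=1+2N$, privacy parameter $\eps/(2M)$, and failure probability $\beta/(3M)$. The accuracy parameter of each test is
\[
\alpha=16\,\eps^{-1}M\sigma\ln(6MT/\beta)=O\big(\eps^{-1}\log^2n\log(nT/\beta)\big).
\]
At time $t$, report the answer of the smallest copy whose test has not fired, or of copy $M$ if all tests have fired.

\subsection{Privacy Guarantee}

The function $g$ is $2$-Lipschitz and takes values in $[0,1]$. By Lemma~\ref{lem:stable}, removing the edges of one node changes $\Psi_j(t)$ by at most $1+2N$. So each of the $M$ tests and each of the $M$ copies is $(\eps/(2M))$-node-DP. The output is a function of their outputs, and composition gives $\eps$-node-DP.

\subsection{Approximation Guarantee}

For each pair $(j,t)$ with $\Psi_j(t)\le3\alpha$, the number of retired nodes is a sum of independent indicators with mean at most $3\alpha$. By the Chernoff bound, it exceeds $18\alpha$ with probability at most $2^{-18\alpha}\le\beta/(3MT)$. With probability at least $1-\beta$, none of these events occurs, all tests are accurate, and all tree mechanisms are accurate on the streams they receive. Assume that this is the case.

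Fix $t$, and let $j^*\ge1$ be the smallest index with $D_{j^*}\ge\Delta_t$. Then $j^*\le M$, and $\Psi_{j^*}$ is zero up to time $t$, so its test has not fired. The reported copy $j$ thus satisfies $D_j\le D_{j^*}\le2\Delta_t$. Its test has not fired either, so $\Psi_j(t)\le3\alpha$. The set $U$ of its retired nodes therefore has size at most $18\alpha$.

Let $\widehat G_t$ be the graph kept by copy $j$. Both $G_t$ and $\widehat G_t$ are $\Delta_t$-bounded, and $G_t-U=\widehat G_t-U$. Removing the edges of one node from such a graph changes $f$ by at most $\Gamma(\Delta_t)$. Hence $|f(G_t)-f(\widehat G_t)|\le36\alpha\,\Gamma(\Delta_t)$. The tree mechanism of copy $j$ adds error
\[
O\big(\eps^{-1}MK\,\Gamma(4\Delta_t)\log T\log(nT/\beta)\big).
\]
The sum of these two terms is within the bound of item 2. \qed

\section{Proofs of Theorem~\ref{thm:static} and Corollary~\ref{cor:lip}}\label{apx:static}

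\subsection{Detailed Algorithm Description}

\begin{algorithm}[H]
\caption{Static Stable Sparsifier}\label{alg:static}
\begin{algorithmic}[1]
\State Set $d_v\gets0$ for every $v\in V$.
\For{each edge $\{u,v\}$ of $G$, in lexicographic order}
  \If{$d_u\le D'$ and $d_v\le D'$}
    \State Increment $d_u$ and $d_v$. \Comment{the edge is \emph{counted}}
  \EndIf
\EndFor
\State Put each $v$ in $U$ independently with probability $q_v=(d_v-D)_+/(D'-D+1)$.
\State Output $\widehat G=G-U$.
\end{algorithmic}
\end{algorithm}

With radix sort, the running time is linear. Every count is at most $D'+1$, and a node with count $D'+1$ is always put in $U$. An edge between two nodes outside $U$ was therefore counted, so $\widehat G$ is $D'$-bounded. If $G$ is $D$-bounded, then every $q_v$ is zero and $\widehat G=G$.

\subsection{Privacy Guarantee}

Fix $G$ and $G'=G-v^*$, and let $W=V\setminus\{v^*\}$. Primes refer to the run on $G'$.

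\begin{lemma}[cf.~\cite{DLL16}]\label{lem:greedy}
We have $\sum_{v\in W}|d_v-d'_v|\le D'+1$, and hence $\sum_{v\in W}|q_v-q'_v|\le\lambda$.
\end{lemma}

\begin{proof}
Follow both runs along the common order of edges. At most $D'+1$ edges at $v^*$ are counted, and each raises the first sum by at most $1$. Any other edge can change the sum only if exactly one run counts it. In that case some endpoint has count $D'+1$ in the other run and a smaller count in this one. The difference at that endpoint drops by $1$, and the difference at the other endpoint grows by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Fix an event $O$, and identify subsets of $W$ with their indicator vectors. Let $\cG$ consist of the sets $B\subseteq W$ for which $G'-B$ is $D'$-bounded, and put $f(B)=\Pr[\cA(G'-B)\in O]$.

For $B,B'\in\cG$, we can pass from $G'-B$ to $G'-(B\cup B')$ and then to $G'-B'$ in $\Ham(B,B')$ neighboring steps. All graphs on the way are $D'$-bounded. Hence $f(B)\le e^{\eps\Ham(B,B')}f(B')$.

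We have $\widehat G-v^*=G'-(U\cap W)$. So the probability of $O$ on input $G$ is within a factor of $e^\eps$ of $\E f(U\cap W)$. On input $G'$, it equals $\E f(U'\cap W)$. Both random sets have product distributions supported on $\cG$. By Lemmas~\ref{lem:product} and~\ref{lem:greedy}, the two expectations are within a factor of $\exp(\lambda(e^\eps-1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Couple the two runs by using one uniform random number per node. By Lemma~\ref{lem:greedy}, the sets $U\cap W$ and $U'\cap W$ differ in at most $\lambda$ nodes in expectation. As in the preceding proof, the two outputs are joined by a chain of $1+\Ham(U\cap W,U'\cap W)$ neighboring steps through $D'$-bounded graphs. Each step changes $f$ by at most $\Gamma$ in norm. Taking expectations gives the bound. Agreement on $D$-bounded graphs holds because $\widehat G=G$ there.
\end{proof}

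\end{document}
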